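\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bF}{\mathbf F}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\theta}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Diagonal forms in general position]{Rational points on an intersection of diagonal forms in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count integer points of bounded height on an intersection of $n$ diagonal hypersurfaces of degrees at most $k$ and total degree $\sigma$, each moved by a fixed generic translation. The Hardy--Littlewood asymptotic formula holds in more than $k(k+1)+9\sigma$ variables, whereas earlier methods need about $k\sigma$ variables when the degrees are equal. If $n>k$ hypersurfaces of degree $k$ are moved instead by generic linear substitutions in pairs of variables, then $2\sigma+2$ variables suffice. In every degree, this gives smooth complete intersections for which the circle method reaches the square-root barrier. The proofs rest on decoupling for curves.
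\end{abstract}

\maketitle

\section{Introduction}

Fix integers $s\ge n\ge1$ and a list of degrees $\mathbf k=(k_1,\dots,k_n)$, in which repetitions are allowed. We write
\[
1\le k_1\le\dots\le k_n=k,\qquad \sigma=k_1+\dots+k_n .
\]
For a system $\bF=(F_1,\dots,F_n)$, where $F_i\in\ZZ[x_1,\dots,x_s]$ has degree $k_i$, put
\[
N_{\bF}(X)=\#\{\bx\in\ZZ^s\cap[-X,X]^s:\ \bF(\bx)=\mathbf 0\}.
\]
The question is how large $s$ must be before one can prove that $N_{\bF}(X)\sim cX^{s-\sigma}$. This main term grows only when $s>\sigma$. A form of the circle method that takes absolute values on the minor arcs is not expected to succeed unless $s>2\sigma$, a limit known as the square-root barrier.

The best understood systems consist of diagonal forms
\begin{equation}\label{diag}
D_i(\bx)=\sum_{j=1}^s c_{ij}x_j^{k_i},\qquad c_{ij}\in\ZZ\smallsetminus\{0\}.
\end{equation}
Their theory depends on Vinogradov's mean value theorem, proved by Bourgain, Demeter and Guth \cite{BDG} and by Wooley \cite{W19}. For $\nu\ge1$, $H\ge1$ and $|a_y|\le1$, it gives
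\begin{equation}\label{vmvt}
\int_{[0,1]^\nu}\Big|\sum_{0\le y<H}a_y\,e(\eta_1y+\dots+\eta_\nu y^\nu)\Big|^{\nu(\nu+1)}\dd\boldsymbol\eta\ll_{\nu,\ep} H^{\nu(\nu+1)/2+\ep}.
\end{equation}
Boyer and Robert \cite{BR} deduced the asymptotic formula for diagonal forms of distinct degrees when $s>k(k+1)$. When degrees are repeated, H\"older's inequality charges a price of this kind for each repetition; see Brandes and Parsell \cite{BP}. For $n$ equations of degree $k$ one arrives at $s>nk(k+1)$, or at $s>n(k^2-k+O(\sqrt k))$ with the refinements in \cite{B,W19}. These bounds exceed the total degree by a factor of about $k$.

The square-root barrier has been reached for special patterns of degrees. Examples are superpositions of Vinogradov systems \cite{BP}, certain systems with additional quadratic equations \cite{BW}, the degrees $2,\dots,k$ \cite{W26} and, for the Hasse principle, diagonal cubic forms \cite{BrW}. Chow and Dietmann \cite{CD} have recently proved that $G(k)\ll k$ in Waring's problem. They restrict the prime factors of the variables, and so obtain a lower bound for the number of solutions rather than an asymptotic formula. For generic forms of degree $k$ with no additive structure, Rydin Myerson \cite{RM} needs $s\ge(k2^k+1)n$.

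We show that the factor $k$ disappears once the diagonal hypersurfaces are moved into general position with respect to one another. Two motions will be considered: translations, and linear substitutions in pairs of variables. The motion is fixed while $X\to\infty$, and we do not average over it.

Let $F_i^*$ be the homogeneous part of $F_i$ of degree $k_i$, and write
\[
S(q,\mathbf a)=\sum_{\bx\bmod q}e\Big(\frac{\mathbf a\cdot\bF(\bx)}q\Big),\qquad
v(\bb)=\int_{[-1,1]^s}e\big(\bb\cdot\bF^*(\mathbf t)\big)\dd\mathbf t .
\]
The singular integral and the singular series are
\[
\mathfrak I(\bF)=\int_{\RR^n}v(\bb)\dd\bb,\qquad
\mathfrak S(\bF)=\sum_{q\ge1}\ \sum_{\mathbf a\in A_n(q)}q^{-s}S(q,\mathbf a),
\]
where $A_n(q)$ is the set of $\mathbf a\in\{1,\dots,q\}^n$ with $\gcd(a_1,\dots,a_n,q)=1$. We say that $\bF$ \emph{satisfies the Hardy--Littlewood formula} if both converge absolutely and, for some $\eta>0$,
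\begin{equation}\label{HL}
N_{\bF}(X)=\mathfrak I(\bF)\mathfrak S(\bF)X^{s-\sigma}+O(X^{s-\sigma-\eta})\qquad(X\ge1).
\end{equation}
We call $\bF$ \emph{locally soluble} if $\bF^*$ has a nonsingular real zero and $\bF$ has a nonsingular zero in $\ZZ_\varpi^s$ for every prime $\varpi$.

\bigskip
Our first theorem concerns additive systems
\begin{equation}\label{add}
F_i(\bx)=c_i+\sum_{j=1}^s\sum_{l=1}^{k_i}c_{ijl}\,x_j^l\qquad(1\le i\le n).
\end{equation}
Let $r_l$ be the number of $i$ with $k_i=l$, and let $\rho=\max_l r_l$. For an integer $u\ge0$, put
\begin{equation}\label{Eu}
E_u=\big\{b\in[1,k]:\ r_b+\dots+r_d>u(d-b+1)\ \text{ for some }d\in[b,k]\big\}.
\end{equation}
The system \eqref{add} is \emph{in general position} if the following conditions hold.
\begin{itemize}
\item[(G1)] For each $l$, any $r_l$ columns of the matrix $(c_{ijl})_{k_i=l,\ 1\le j\le s}$ are linearly independent.
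\item[(G2)] If $1\le u<\rho$ and $b\in[1,k]\smallsetminus E_u$, then no nontrivial linear combination of the $F_i$ with $k_i\ge b$ has degree less than $b$ in each of $u$ distinct variables.
\end{itemize}
Condition (G1) is the usual nonsingularity hypothesis on the leading forms. When $b\in E_u$, a combination of the kind described in (G2) always exists, by counting coefficients. So (G2) says that the degree drops only when it is forced to.

\begin{thm}\label{T1}
Let $\bF$ be an additive system in general position. Suppose that
\[
s>k(k+1)+9\sigma,
\]
or that all the degrees are equal and $s>k(k+1)+5\sigma$. Then $\bF$ satisfies the Hardy--Littlewood formula. If $\bF$ is locally soluble, then $\mathfrak I(\bF)\mathfrak S(\bF)>0$.
\end{thm}

Thus the price $k(k+1)$ is paid once, however many equations there are. For $n>k$ equations of degree $k$ it is enough that $s>6kn$, and the bound has the right order of magnitude whenever $\sigma\gg k^2$. The proof gives the sharper condition $s>s_0(\mathbf k)$, with $s_0(\mathbf k)$ defined in \eqref{s0}. This condition reduces to that of \cite{BR} for distinct degrees, and to $s>2\sigma$ for superpositions of Vinogradov systems (Remark \ref{special}).

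\bigskip
For our second theorem we turn to homogeneous equations, and here we reach the square-root barrier. Suppose that all the degrees equal $k$, so that $\sigma=kn$. Put $t=kn+1$, and consider forms
\begin{equation}\label{bin}
F_i(\bx)=\sum_{j=1}^{t}\Phi_{ij}(x_{2j-1},x_{2j})+G_i(x_{2t+1},\dots,x_s)\qquad(1\le i\le n),
\end{equation}
where the $\Phi_{ij}$ and $G_i$ are integral forms of degree $k$. The $G_i$ are arbitrary, and are absent if $s=2t$. Let $M_j:\RR^n\to\RR^{k+1}$ send $\ba$ to the coefficient vector of $\sum_i\alpha_i\Phi_{ij}$. General position now means the following.
\begin{itemize}
\item[(G3)] For every $J\subset\{1,\dots,t\}$ with $\#J=kn$ and every subspace $U\subset\RR^n$,
\[
\sum_{j\in J}\dim M_jU\ge k(k+1)\dim U .
\]
\end{itemize}

\begin{thm}\label{T2}
Let $n>k\ge2$ and $s\ge2kn+2$. If the system \eqref{bin} satisfies {\rm(G3)}, then it satisfies the Hardy--Littlewood formula. If it is also locally soluble, then $\mathfrak I(\bF)\mathfrak S(\bF)>0$.
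\end{thm}

Both theorems apply to diagonal hypersurfaces after a generic motion. Here \emph{generic} means outside the zero set of a nonzero polynomial, so the exceptional integer parameters have density zero.

\begin{prop}\label{generic}
Let $D_1,\dots,D_n$ be as in \eqref{diag}.
\begin{itemize}
\item[(i)] If the $D_i$ satisfy {\rm(G1)}, then for generic $\bth_1,\dots,\bth_n\in\ZZ^s$ the system $F_i(\bx)=D_i(\bx+\bth_i)$ is in general position.
\item[(ii)] Suppose that all the degrees equal $k$, that $n>k\ge2$, and that $s\ge2kn+2$ is even. Let $g_1,\dots,g_n$ be generic block-diagonal integer matrices with $2\times2$ blocks. Then the forms $F_i(\bx)=D_i(g_i\bx)$ satisfy {\rm(G3)} and define a smooth complete intersection in $\mathbb P^{s-1}$.
\end{itemize}
\end{prop}

The varieties in (ii) therefore satisfy the Hasse principle, and M\"obius inversion turns \eqref{HL} into the count of rational points predicted by Manin and Peyre. We know of no published result that reaches the square-root barrier for smooth complete intersections of a common degree $k\ge4$.

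Our theorems do not improve the known bounds for forms that are diagonal in one and the same coordinate system. In particular, they say nothing new about Waring's problem, and they do not lower the bound $k(k+1)$ for distinct degrees.

\bigskip
Here is the idea behind Theorem \ref{T1}, for equal degrees. Each variable gives a Weyl sum whose $k$ coefficients are linear forms in the frequency $\ba\in\TT^n$. By \eqref{vmvt}, we can spend $k(k+1)$ variables to fix the coefficients of one such sum, the $l$-th to within $X^{-l}$. Suppose that this has been done for $u$ sums, and that $um\ge n$. In general position, the top $m$ coefficients of these sums confine $\ba$ to boundedly many boxes of side $X^{m-k}$. On such a box the next Weyl sum behaves, on intervals of length $X^{1/2}$, like a sum of degree $2m$. We show that its coefficients can then be fixed for only $4m^2$ variables. The total cost is roughly
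\[
k^2+\sum_{u\ge1}\min(k,2n/u)^2\approx k^2+4kn .
\]
A further $kn$ variables deal with small values of the $x_j$.

This scheme is a conditional version of the repeated use of H\"older's inequality in \cite{BP}. The lowering of the degree on short intervals is classical in the van der Corput and Vinogradov methods (see \cite{HB}), and a congruence version of it is used in \cite{CD}. Theorem \ref{T2} combines the Brascamp--Lieb inequality with a mean value estimate for binary forms. The latter follows from decoupling for cones, by the iteration of Pramanik and Seeger \cite{PS}.

Section 3 collects the tools, and Section 4 proves the two estimates for single exponential sums. Section 5 bounds $s_0(\mathbf k)$ and proves Proposition \ref{generic}. In Section 6 we reduce the Hardy--Littlewood formula to a minor arc bound. Section 7 carries out the scheme described above, and Sections 8 and 9 finish the proofs of the two theorems.

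\section{Notation}

We write $e(z)=e^{2\pi iz}$ and $\TT=\RR/\ZZ$, and $\|z\|$ is the distance from $z$ to $\ZZ$. An interval of degrees, such as $[1,k]$, stands for its set of integer points. \emph{Weights} are complex numbers of modulus at most $1$. Statements involving $\ep$ hold for every $\ep>0$. Implied constants may depend on $k$, $\bF$, $\ep$, the exponent $p$ and any constant called $C$. They never depend on the weights or on the lengths of the sums.

\section{Exponential sums and decoupling}

\subsection{Weyl's inequality}
Any power saving will do for our purposes.

\begin{lem}\label{weyl}
There is a constant $A=A(k)\ge1$ with the following property. Let $0<\lambda\le1$, let $I\subset[-X,X]$ be an interval, and suppose that
\[
\Big|\sum_{x\in I}e(\beta_1x+\dots+\beta_kx^k)\Big|\ge\lambda X .
\]
Then there is a positive integer $q\ll\lambda^{-A}$ such that $\|q\beta_l\|\ll\lambda^{-A}X^{-l}$ for $1\le l\le k$.
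\end{lem}

\begin{proof}
The interval $I$ contains at least $\lambda X$ integers. Translate it to the origin, apply \cite[Proposition 4.3]{GT}, multiply the denominator by $k!$, and translate back.
\end{proof}

\subsection{Removing a slowly varying phase}

\begin{lem}\label{slow}
Let $C,p\ge1$. There is a summable sequence $(w_\mu)_{\mu\ge0}$ of nonnegative numbers, depending only on $k$ and $C$, such that
\[
\Big|\sum_x b_x\,e(P(z_x))\Big|^p\ll\sum_{\mu\ge0}w_\mu\Big|\sum_x b_xz_x^\mu\Big|^p
\]
for all finite families of numbers $b_x\in\mathbb C$ and $z_x\in[0,1]$, and all real polynomials $P$ of degree at most $k$ with coefficients bounded by $C$.
\end{lem}

\begin{proof}
Let $w_\mu$ be the Taylor coefficients of $\exp(2\pi C(z+\dots+z^k))$. They dominate those of $e(P(z))$. Expand $e(P(z))$ and apply H\"older's inequality.
\end{proof}

\subsection{Decoupling for curves}
We use the theorem of \cite{BDG} in the following form.

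\begin{lem}[Theorem 1.2 and Lemma 3.6 of \cite{GLYZ}]\label{dec}
Let $I$ be a closed interval of length $1$, and let $\gamma:I\to\RR^\nu$ be a polynomial curve such that $\det(\gamma',\dots,\gamma^{(\nu)})$ has no zero on $I$. Put $p=\nu(\nu+1)$. Divide $I$ into intervals $J$ of length $\delta\in\{1,\frac12,\frac14,\dots\}$. If each $h_J\in L^p(\RR^\nu)$ has Fourier support within distance $C\delta^\nu$ of $\gamma(J)$, then
\[
\Big\|\sum_Jh_J\Big\|_p\ll_{\gamma}\delta^{-\ep}\Big(\sum_J\|h_J\|_p^2\Big)^{1/2}.
\]
\end{lem}

In each dimension $\nu$ we fix a Schwartz function $\psi$ with Fourier support in the unit ball and with $|\psi|\ge1$ on $[0,1]^\nu$. We write $\psi_R(\bxi)=\psi(\bxi/R)$.

\section{Variants of the Vinogradov integral}

\subsection{Weyl sums with coefficients in a small box}
In this subsection $N\ge1$ is a power of $2$. The point of the next two results is that the exponent $p$ can be much smaller than $k(k+1)$.

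\begin{lem}\label{cube}
Let $\Lambda\subset[1,k]$ have $\nu$ elements, let $m$ be an integer with $1\le m\le\nu$, and put $p=\nu(\nu+1)$. Given weights $a_x$, define
\begin{equation}\label{G}
G(\bxi)=\sum_{N\le x<2N}a_x\,e\Big(\sum_{l\in\Lambda}\xi_l(x/N)^l\Big).
\end{equation}
Then for every translate $\mathcal Q$ of the cube $[0,N^m]^\nu$,
\[
\int_{\mathcal Q}|G(\bxi)|^p\dd\bxi\ll N^{p+m(m-1)/2+\ep}.
\]
\end{lem}

\begin{proof}
Put $R=N^m$. Translating $\bxi$ only changes the weights, so we may take $\mathcal Q=[0,R]^\nu$. Let $\gamma(z)=(z^l)_{l\in\Lambda}$. By Vandermonde's formula, $\det(\gamma',\dots,\gamma^{(\nu)})$ is a nonzero multiple of a power of $z$, so it has no zero on $[1,2]$.

Let $\delta$ be the power of $2$ with $R^{-1/\nu}\le\delta<2R^{-1/\nu}$. Since $m\le\nu$, the number $H=\delta N$ is a positive integer. For each interval $J=[z_0,z_0+\delta)$ in the partition of $[1,2)$, let $G_J$ be the part of $G$ with $x/N\in J$. The Fourier support of $G_J\psi_R$ lies within $1/R\le\delta^\nu$ of $\gamma(J)$. Lemma \ref{dec} and the rapid decay of $\psi$ give
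\begin{equation}\label{afterdec}
\int_{\mathcal Q}|G|^p\ll N^\ep\delta^{-p/2}\max_J\int_{\RR^\nu}|G_J\psi_R|^p
\ll N^\ep\delta^{-p/2}\sup\int_{\mathcal Q}|G_J|^p,
\end{equation}
where the supremum is over all $J$ and all choices of the weights.

Write $x=Nz_0+y$ with $0\le y<H$. For $\bxi\in\mathcal Q$ we have
\[
\bxi\cdot\gamma(x/N)=\sum_{i=0}^k\eta_iy^i,\qquad
\eta_i=\frac{\bxi\cdot\gamma^{(i)}(z_0)}{i!\,N^i}\ll N^{m-i}.
\]
If $i>\nu$, then $\eta_iH^i\ll R\delta^i\ll1$. We remove these terms by Lemma \ref{slow}, applied at the points $y/H$. This gives
\[
|G_J(\bxi)|^p\ll\sum_\mu w_\mu\Big|\sum_{0\le y<H}a_{Nz_0+y}(y/H)^\mu e(\eta_1y+\dots+\eta_\nu y^\nu)\Big|^p .
\]
The linear map $\bxi\mapsto(\eta_1,\dots,\eta_\nu)$ has determinant of size $\asymp N^{-p/2}$. It sends $\mathcal Q$ into a union of
\[
\ll\prod_{1\le i<m}N^{m-i}=N^{m(m-1)/2}
\]
unit cubes. Applying \eqref{vmvt} on each of them, we obtain
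\[
\int_{\mathcal Q}|G_J|^p\ll N^{p/2+m(m-1)/2}H^{p/2+\ep}.
\]
As $H/\delta=N$, the lemma follows from \eqref{afterdec}.
\end{proof}

An \emph{$N$-cell} is a subset of $\TT^k$ of the form
\[
\mathcal C=\prod_{l=1}^k\big[h_lN^{-l},(h_l+1)N^{-l}\big).
\]
We call $(h_1,\dots,h_k)\in\ZZ^k$ a label of $\mathcal C$. The cell determines $h_l$ modulo $N^l$. Given weights $a_x$, put
\begin{equation}\label{g}
g(\bb)=\sum_{N\le x<2N}a_x\,e(\beta_1x+\dots+\beta_kx^k)\qquad(\bb\in\TT^k).
\end{equation}

\begin{prop}\label{cells}
Let $E\subset[1,k]$, and let $m$ be an integer with $1\le m\le\#E$. Let $\nu$ be the size of $\Lambda=E\cup[1,m-1]$. Let $\mathcal B\subset\TT^k$ be any translate of the box
\begin{equation}\label{box}
\|\beta_l\|\le CN^{m-l}\quad(l\in E),\qquad \|\beta_l\|\le CN^{-l}\quad(l\notin E).
\end{equation}
Then for $p\ge\nu(\nu+1)$ we have
\[
\sum_{\mathcal C}\ \sup_{\bb\in\mathcal C}|g(\bb)|^p\ll N^{p+\ep},
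\]
where the sum is over the $N$-cells that meet $\mathcal B$.
\end{prop}

\begin{proof}
Since $|g|\le N$, we may take $p=\nu(\nu+1)$. For the cells that meet $\mathcal B$, there are $O(1)$ possibilities for the residues of the $h_l$ with $l\notin\Lambda$. We fix these $h_l$, and label the remaining cells by $\mathbf h=(h_l)_{l\in\Lambda}$. Let $G_\mu$ be the sum \eqref{G} with the weights
\[
a_x\Big(\frac x{2N}\Big)^\mu e\Big(\sum_{l\notin\Lambda}h_l(x/N)^l\Big).
\]
Suppose that $\mathbf h$ is a label of $\mathcal C$, that $\bb\in\mathcal C$, and that $\bxi\in\mathbf h+[0,1)^\nu$. Modulo $1$, the phases in $g(\bb)$ and $G_0(\bxi)$ differ by a polynomial in $x/(2N)$ with coefficients bounded by $2^k$. Lemma \ref{slow} therefore gives
\[
\sup_{\mathcal C}|g|^p\ll\sum_\mu w_\mu\int_{\mathbf h+[0,1)^\nu}|G_\mu(\bxi)|^p\dd\bxi .
\]

By \eqref{box}, all the cells under consideration have labels in one cube of side $O(N^m)$. For each $l<m$, we may add $jN^l$ to $h_l$, where $0\le j<N^{m-l}$, without changing the cell. Hence there is a cube $\mathcal Q'$ of side $O(N^m)$ that contains $\mathbf h+[0,1)^\nu$ for at least $N^{m(m-1)/2}$ labels $\mathbf h$ of each cell. Summing over all these labels, we find that
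\[
\sum_{\mathcal C}\sup_{\mathcal C}|g|^p\ll N^{-m(m-1)/2}\sum_\mu w_\mu\int_{\mathcal Q'}|G_\mu|^p .
\]
By Lemma \ref{cube}, this is $O(N^{p+\ep})$.
\end{proof}

\subsection{Exponential sums over binary forms}
For $\bb\in\TT^{k+1}$, put
\begin{equation}\label{B}
B(\bb)=\sum_{|x|,|y|\le X}e\Big(\sum_{l=0}^k\beta_lx^ly^{k-l}\Big).
\end{equation}
The frequencies of $B$ lie on the cone over the moment curve. Decoupling for such cones follows from Lemma \ref{dec} by the method of \cite{PS}; see \cite{BGHS}. We give the short argument in the case that we need.

\begin{lem}\label{cone}
With $p=k(k+1)$, we have $\|B\|_{L^p(\TT^{k+1})}\ll X^{1+\ep}$.
\end{lem}

\begin{proof}
For a finite sum $T(\bxi)=\sum_{\boldsymbol\omega} a_{\boldsymbol\omega} e(\boldsymbol\omega\cdot\bxi)$ with frequencies in $\RR^{k+1}$, let $\|T\|_*^p$ be the mean value of $|T|^p$. As $p$ is even, this is the constant coefficient of $|T|^p$. It is unchanged when an invertible linear map is applied to the frequencies. When the frequencies are integral, $\|T\|_*$ is the norm in $L^p(\TT^{k+1})$.

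Let $\delta<1$ be a power of $2$, and suppose that every frequency of $T$ has the form
\begin{equation}\label{slab}
\lambda(1,z,\dots,z^k),\qquad 1\le\lambda\le1+\delta^k,\quad 0\le z<1 .
\end{equation}
Let $T_J$ be the part of $T$ with $z\in J$. The last $k$ coordinates of \eqref{slab} lie within $O(\delta^k)$ of $(z,\dots,z^k)$. So for fixed $\xi_0$ and large $R$, Lemma \ref{dec} applies to the functions $T_J(\xi_0,\cdot)\psi_R$. Take the $L^p$ norm over $0\le\xi_0\le R$, use Minkowski's inequality, divide by $R^{(k+1)/p}$, and let $R\to\infty$. The result is
\[
\|T\|_*\le C_\ep\delta^{-\ep}\Big(\sum_{|J|=\delta}\|T_J\|_*^2\Big)^{1/2},
\]
with $C_\ep$ independent of $\delta$. We fix $\delta$ so small that $C_\ep\le\delta^{-\ep}$.

For $J=[z_0,z_0+\delta)$, the substitution $z\mapsto(z-z_0)/\delta$ acts on the vectors \eqref{slab} by an invertible linear map and does not change $\lambda$. We may therefore iterate, obtaining
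\[
\|T\|_*\le\delta^{-2\ep h}\Big(\sum_{|J|=\delta^h}\|T_J\|_*^2\Big)^{1/2}\qquad(h\ge1).
\]
Take the least $h$ with $\delta^h<X^{-2}$. If the values of $z$ attached to different frequencies are at least $X^{-2}$ apart, each $T_J$ has at most one term, and so
\begin{equation}\label{sep}
\|T\|_*\ll X^{4\ep}\Big(\sum_{\boldsymbol\omega}|a_{\boldsymbol\omega}|^2\Big)^{1/2}.
\end{equation}

We return to $B$. The terms with $|x|=|y|$ contribute $O(X)$. By changing signs and exchanging $x$ and $y$, it is enough to treat a weighted sum over $0\le x<y\le X$. Its frequencies are $y^k(1,z,\dots,z^k)$ with $z=x/y$. Split the range of $y$ into $O_\delta(\log2X)$ intervals, on each of which $y^k$ varies by a factor at most $1+\delta^k$. Then split according to $d=\gcd(x,y)$. After a dilation, each piece satisfies \eqref{slab}. It has $O(X^2/d^2)$ terms, and its fractions $x/y$ are distinct, hence at least $X^{-2}$ apart. By \eqref{sep} its norm is $O(X^{1+4\ep}/d)$. The triangle inequality completes the proof.
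\end{proof}

\section{General position}

\subsection{The number of variables}
Let $0\le u<\rho$. The set $E_u$ in \eqref{Eu} is not empty, since it contains every $l$ with $r_l>u$. Let $m_u$ be the length of the longest run of consecutive integers in $E_u$, and put
\[
\nu_u=\#\big(E_u\cup[1,m_u-1]\big),\qquad \kappa_u=\sum_{l:\ r_l>u}l .
\]
Thus $E_0=[1,k]$ and $m_0=\nu_0=k$, while $\sum_u\kappa_u=\sigma$. We define
\begin{equation}\label{s0}
p_u=\max\big(\nu_u(\nu_u+1),\,\kappa_u\big),\qquad s_0(\mathbf k)=\sum_{0\le u<\rho}p_u .
\end{equation}

\begin{lem}\label{count}
We have $s_0(\mathbf k)\le k(k+1)+\sigma+\min(8\sigma,4kn)$.
\end{lem}

\begin{proof}
Put $R_b=r_b+\dots+r_k$, so that $R_b\le n$ and $\sum_bR_b=\sigma$. We first show that
\begin{equation}\label{cover}
u\cdot\#(E_u\cap[b,k])\le R_b .
\end{equation}
Take the least element $b_1$ of $E_u\cap[b,k]$, with a corresponding $d_1$ as in \eqref{Eu}. Then take the least element $b_2>d_1$ of $E_u$, and continue. This covers $E_u\cap[b,k]$ by disjoint intervals $[b_i,d_i]\subset[b,k]$. Adding the inequalities in \eqref{Eu} gives \eqref{cover}.

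Now suppose that $\nu_u\ge h\ge1$, and put $b=\lceil h/2\rceil$. We claim that $E_u\cap[b,k]$ has at least $h/2$ elements. The set $E_u\cup[1,m_u-1]$ has at least $h-b+1\ge h/2$ elements in $[b,k]$, so the claim holds if all of them lie in $E_u$. Otherwise there is some $l\notin E_u$ with $b\le l<m_u$. A run of length $m_u$ in $E_u$ cannot fit below $l$. It therefore lies above $l$, and it supplies $m_u>h/2$ elements. This proves the claim.

By \eqref{cover}, the inequality $\nu_u\ge h$ forces $u\le2R_{\lceil h/2\rceil}/h$. Hence
\[
\sum_{1\le u<\rho}\nu_u(\nu_u+1)=\sum_{h=1}^k2h\cdot\#\{1\le u<\rho:\nu_u\ge h\}
\le4\sum_{h=1}^kR_{\lceil h/2\rceil}\le\min(8\sigma,4kn).
\]
The lemma follows, since $p_u\le\nu_u(\nu_u+1)+\kappa_u$.
\end{proof}

\begin{rem}\label{special}
If the degrees are distinct, then $\rho=1$, condition (G2) is empty, and $s_0(\mathbf k)=k(k+1)$. If $r_1\ge\dots\ge r_k$, then $E_u=\{l:r_l>u\}$ is an initial segment of $[1,k]$. In that case (G2) follows from (G1), and $p_u=2\kappa_u$, so that $s_0(\mathbf k)=2\sigma$.
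\end{rem}

\subsection{Proof of Proposition \ref{generic} (i)}
Translations do not affect (G1). Fix a set $J$ of $u$ variables and a degree $b\notin E_u$. Let $\pi$ be the linear map that deletes all monomials except the $x_j^l$ with $j\in J$ and $l\ge b$. Condition (G2) for $J$ and $b$ says that
\begin{equation}\label{wedge}
\bigwedge_{k_i\ge b}\pi(F_i)\ne0 .
\end{equation}
The left side is a polynomial in the $\bth_i$, and there are finitely many pairs $(J,b)$. So it suffices to show that this polynomial is not identically zero.

We first find some additive system with leading forms $D_i$ that satisfies \eqref{wedge}. List the indices $i$ with $k_i\ge b$ in order of increasing degree. Give level $b$ to the first $u$ of them, level $b+1$ to the next $u$, and so on. Since $b\notin E_u$, the level of $i$ is at most $k_i$.

For each $l$, at most $\min(u,r_l)$ indices have both level and degree $l$. By (G1), the family of all $\pi(D_i)$ with $k_i=l$ has rank $\min(u,r_l)$. After permuting indices of equal degree, we may thus assume that the $\pi(D_i)$ of level and degree $l$ are linearly independent. For these indices put $F_i=D_i$. For the other indices of level $l$, choose monomials $Z_i\in\{x_j^l:j\in J\}$ that extend this independent family, and put $F_i=D_i+TZ_i$. We have $T^{-1}\pi(F_i)\to Z_i$ as $T\to\infty$, and different levels involve different monomials. Hence \eqref{wedge} holds for large $T$.

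As every $c_{ij}$ is nonzero, the binomial theorem shows that, modulo constants, the affine span of the translates of $D_i$ contains every additive polynomial with leading form $D_i$. The left side of \eqref{wedge} is linear in each $F_i$. If it vanished for all translates, it would also vanish for the system just constructed. This proves (i). \qed

\subsection{Proof of Proposition \ref{generic} (ii)}
Let the blocks of the $g_i$ range over all complex $2\times2$ matrices. Fix a set $J$ as in (G3). Since Grassmannians are complete varieties, the $(g_i)$ for which the inequality in (G3) fails for some complex subspace $U$ form a Zariski closed set. We exhibit a point outside it.

Number the elements of $J$ as $1,\dots,kn$, and let $I_j$ be the set $\{j+1,\dots,j+k+1\}$ reduced modulo $n$. Each $I_j$ has $k+1$ elements, and each index $i$ lies in exactly $k(k+1)$ of the $I_j$. With blocks of rank at most one, we can arrange that $\Phi_{ij}=(x+z_iy)^k$ for $i\in I_j$ and $\Phi_{ij}=0$ otherwise, where $z_1,\dots,z_n$ are distinct. Then $M_j$ has the same kernel as the projection to the coordinates in $I_j$. Given $U$, choose a set $I$ of $\dim U$ coordinates onto which $U$ projects isomorphically. We obtain
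\[
\sum_{j\in J}\dim M_jU\ge\sum_{j\in J}\#(I\cap I_j)=k(k+1)\dim U .
\]

Being a smooth complete intersection is also a Zariski open condition. With diagonal $g_i$ we can produce a diagonal system all of whose $n\times n$ minors are nonzero. A nontrivial zero of that system has more than $n$ nonzero coordinates, so the Jacobian matrix has rank $n$ there. A finite intersection of nonempty Zariski open sets is nonempty, and (ii) follows. \qed

\section{Major arcs, singular integrals and singular series}

In this section $\bF$ is any system of degrees $\mathbf k$. We have
\[
N_{\bF}(X)=\int_{\TT^n}f(\ba)\dd\ba,\qquad f(\ba)=\sum_{\bx\in\ZZ^s\cap[-X,X]^s}e\big(\ba\cdot\bF(\bx)\big).
\]
Define the major arcs by
\[
\mathfrak M(Q)=\bigcup_{q\le Q}\ \bigcup_{\mathbf a\in A_n(q)}\big\{\ba\in\TT^n:\ \|\alpha_i-a_i/q\|\le QX^{-k_i}\ \ (1\le i\le n)\big\},
\]
and put
\[
\tau=\frac1{2n+4},\qquad \mathfrak m=\TT^n\smallsetminus\mathfrak M(X^\tau).
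\]
A minor arc bound that holds for every $X$ already implies the convergence of $\mathfrak I(\bF)$ and $\mathfrak S(\bF)$. We therefore need no separate estimates for $S(q,\mathbf a)$ or $v(\bb)$.

\begin{prop}\label{major}
Suppose that, for some $\eta\in(0,\tau]$ and all large $X$,
\begin{equation}\label{minor}
\int_{\mathfrak m}|f(\ba)|\dd\ba\ll X^{s-\sigma-\eta}.
\end{equation}
Then $\bF$ satisfies the Hardy--Littlewood formula. If $\bF$ is locally soluble, then $\mathfrak I(\bF)\mathfrak S(\bF)>0$.
\end{prop}

\begin{proof}
Let $X$ be large and $1\le Q\le2X^\tau$. The boxes that make up $\mathfrak M(Q)$ are disjoint, and their total measure is $O(Q^{2n+1}X^{-\sigma})$. On one of them, write $\alpha_i=a_i/q+\beta_iX^{-k_i}$. On $[-X,X]^s$, the function $\sum_i\beta_iX^{-k_i}F_i(\bx)$ has gradient $O(Q/X)$ and differs from $\bb\cdot\bF^*(\bx/X)$ by $O(Q/X)$. Splitting $\bx$ into classes modulo $q$ and comparing sums with integrals, we get
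\[
f(\ba)=X^sq^{-s}S(q,\mathbf a)v(\bb)+O(Q^2X^{s-1}).
\]
Put
\[
T(Q)=\Big(\sum_{q\le Q}\sum_{\mathbf a\in A_n(q)}q^{-s}S(q,\mathbf a)\Big)\int_{[-Q,Q]^n}v(\bb)\dd\bb,
\]
and define $T^+(Q)$ in the same way with $|S|$ and $|v|$. Since $Q^{2n+3}/X\ll X^{-\tau}$, we have
\begin{align}
X^{\sigma-s}\int_{\mathfrak M(Q)}f&=T(Q)+O(X^{-\tau}),\label{maj1}\\
X^{\sigma-s}\int_{\mathfrak M(Q)}|f|&=T^+(Q)+O(X^{-\tau}).\label{maj2}
\end{align}

Given a large $Q$, take $X=Q^{1/\tau}$. Then $\mathfrak M(2Q)\smallsetminus\mathfrak M(Q)\subset\mathfrak m$, so \eqref{minor} and \eqref{maj2} give
\[
T^+(2Q)-T^+(Q)\ll Q^{-\eta/\tau}.
\]
It follows that $T^+$ is bounded and that $T^+(\infty)-T^+(Q)\ll Q^{-\eta/\tau}$. Both factors of $T^+(Q)$ are positive and nondecreasing, so both are bounded. Thus $\mathfrak S(\bF)$ and $\mathfrak I(\bF)$ converge absolutely, and
\[
T(Q)=\mathfrak I(\bF)\mathfrak S(\bF)+O(Q^{-\eta/\tau}).
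\]
Together with \eqref{minor} and \eqref{maj1} for $Q=X^\tau$, this proves \eqref{HL}.

Positivity now follows by the standard argument; compare \cite[\S5]{BR}. The series $\mathfrak S(\bF)$ is the absolutely convergent product of the densities
\[
\lim_{h\to\infty}\varpi^{h(n-s)}\#\{\bx\bmod\varpi^h:\ \bF(\bx)\equiv\mathbf 0\},
\]
and Hensel's lemma shows that each of them is positive. By dominated convergence and Fourier inversion for the Fej\'er kernel,
\[
\mathfrak I(\bF)=\lim_{Y\to\infty}\int_{[-1,1]^s}\prod_{i=1}^nY\max\big(0,1-Y|F_i^*(\mathbf t)|\big)\dd\mathbf t .
\]
By homogeneity, $\bF^*$ has a nonsingular zero in $(-1,1)^s$. Near it, the $F_i^*$ are part of a system of local coordinates. So the last integral is bounded below by a positive constant for all large $Y$.
\end{proof}

\section{A mean value estimate for additive systems}

Let $\bF$ be an additive system \eqref{add} in general position. Define
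\[
L_{jl}(\ba)=\sum_{i:\ k_i\ge l}c_{ijl}\alpha_i,\qquad L_j=(L_{j1},\dots,L_{jk}),\qquad
f_j(\ba)=\sum_{|x|\le X}e\Big(\sum_{l=1}^kL_{jl}(\ba)x^l\Big),
\]
so that $|f|=\prod_j|f_j|$.

\begin{thm}\label{T3}
Let $s_0=s_0(\mathbf k)$. For every set $J$ of $s_0$ indices,
\[
\int_{\TT^n}\prod_{j\in J}|f_j(\ba)|\dd\ba\ll X^{s_0-\sigma+\ep}.
\]
\end{thm}

\begin{proof}
Split each $f_j$ into the term $x=0$ and $O(\log2X)$ sums over ranges $N\le\pm x<2N$, where $N\le X$ is a power of $2$. The term $x=0$ has the same modulus as the term $x=1$, and general position is preserved by $x_j\mapsto-x_j$. We may therefore replace each $f_j$ by a function $g\circ L_j$, where $g$ is a sum \eqref{g} whose weights and length depend on $j$.

Arrange these $s_0$ sums in order of decreasing length, and cut the list into consecutive groups of sizes $p_0,\dots,p_{\rho-1}$. A product of $p$ nonnegative numbers is at most the sum of their $p$-th powers. So it is enough to bound
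\[
\mathcal I=\int_{\TT^n}\prod_{0\le u<\rho}\big|g_u(L_{j_u}(\ba))\big|^{p_u}\dd\ba,
\]
where the indices $j_u$ are distinct, $g_u$ has length $N_u$, and
\begin{equation}\label{order}
X\ge N_0\ge N_1\ge\dots\ge N_{\rho-1}.
\end{equation}

For each $u$, let $\mathcal C_u$ run over the $N_u$-cells, and put
\[
\Omega(\mathcal C_0,\dots,\mathcal C_u)=\{\ba\in\TT^n:\ L_{j_h}(\ba)\in\mathcal C_h\ \ (0\le h\le u)\}.
\]
Consider the $n$ forms $L_{j_u,l}$ with $1\le l\le k$ and $0\le u<r_l$. Their matrix is block triangular, and its diagonal blocks are nonsingular by (G1). They therefore define a map $\TT^n\to\TT^n$ that preserves Haar measure. Consequently
\[
\operatorname{meas}\Omega(\mathcal C_0,\dots,\mathcal C_{\rho-1})\le\prod_{l}\prod_{u<r_l}N_u^{-l}=\prod_uN_u^{-\kappa_u},
\]
and hence
\begin{equation}\label{cellsum}
\mathcal I\le\Big(\prod_uN_u^{-\kappa_u}\Big)\sum_{\Omega(\mathcal C_0,\dots,\mathcal C_{\rho-1})\ne\emptyset}\ \prod_u\sup_{\mathcal C_u}|g_u|^{p_u}.
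\end{equation}

We claim that, for each $u$ and each choice of $\mathcal C_0,\dots,\mathcal C_{u-1}$,
\begin{equation}\label{step}
\sum_{\mathcal C_u:\ \Omega(\mathcal C_0,\dots,\mathcal C_u)\ne\emptyset}\ \sup_{\mathcal C_u}|g_u|^{p_u}\ll N_u^{p_u+\ep}.
\end{equation}
Let $\ba$ and $\ba'$ lie in $\Omega(\mathcal C_0,\dots,\mathcal C_{u-1})$, which we interpret as $\TT^n$ when $u=0$. Given $l\in[1,k]$, let $b\ge0$ be the largest integer not exceeding $l$ that is not in $E_u$. Then $b=l$ if $l\notin E_u$, and $b\ge l-m_u$ in every case. We show that
\begin{equation}\label{close}
\|D\,L_{j_u,l}(\ba-\ba')\|\ll N_u^{-b}
\end{equation}
for a positive integer $D$ depending only on $\bF$.

This is trivial if $b=0$, which covers the case $u=0$. Suppose that $b\ge1$. The forms $L_{j_h,d}$ with $h<u$ and $d\ge b$ involve only the $\alpha_i$ with $k_i\ge b$. By (G2), they have no common nontrivial zero in these variables, so they span all linear forms in them over $\QQ$. In particular, a fixed multiple of $L_{j_u,l}$ is an integer combination of them. By the definition of a cell and by \eqref{order},
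\[
\|L_{j_h,d}(\ba-\ba')\|\le N_h^{-d}\le N_u^{-b}\qquad(h<u,\ d\ge b).
\]
This proves \eqref{close}.

Now fix $\ba'$ and let $\ba$ vary. By \eqref{close}, the point $L_{j_u}(\ba)$ lies in one of $D^k$ translates of the box \eqref{box}, with $E=E_u$, $m=m_u$, $N=N_u$ and $C\ll1$. Since $p_u\ge\nu_u(\nu_u+1)$, Proposition \ref{cells} gives \eqref{step}.

In \eqref{cellsum} we sum over $\mathcal C_{\rho-1}$, then over $\mathcal C_{\rho-2}$, and so on, using \eqref{step} each time. As $p_u\ge\kappa_u$ and $\sum_u\kappa_u=\sigma$, we conclude that
\[
\mathcal I\ll X^\ep\prod_uN_u^{p_u-\kappa_u}\le X^{s_0-\sigma+\ep}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}

By Lemma \ref{count}, either hypothesis on $s$ implies that $s>s_0=s_0(\mathbf k)$, and this is all that we use. Put $\delta=\tau/(2sA)$, with $A$ as in Lemma \ref{weyl}, and let $X$ be large.

Suppose that $|f_j(\ba)|\ge X^{1-\delta}$ for every $j$. Applying Lemma \ref{weyl} to each sum and multiplying the denominators, we find a positive integer $q\ll X^{\tau/2}$ such that
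\[
\|qL_{jl}(\ba)\|\ll X^{\tau/2-l}\qquad(1\le j\le s,\ 1\le l\le k).
\]
By (G1) and downward induction on the degree, each coordinate $\alpha_i$ is a rational combination of the forms $L_{jl}$ with $l\ge k_i$. Hence $\|Dq\alpha_i\|\ll X^{\tau/2-k_i}$ for all $i$, with a fixed positive integer $D$. It follows that $\ba\in\mathfrak M(X^\tau)$.

Every $\ba\in\mathfrak m$ therefore satisfies $|f_j(\ba)|<X^{1-\delta}$ for some $j$. On the part of $\mathfrak m$ where this holds for a given $j$, we apply Theorem \ref{T3} to $s_0$ of the other sums and bound the rest trivially. This gives
\[
\int_{\mathfrak m}|f(\ba)|\dd\ba\ll X^{1-\delta}\,X^{s_0-\sigma+\ep}\,X^{s-s_0-1}=X^{s-\sigma-\delta+\ep}.
\]
Proposition \ref{major}, with $\eta=\delta/2$, completes the proof. \qed

\section{Proof of Theorem \ref{T2}}

For the system \eqref{bin}, with $B$ as in \eqref{B}, we have
\begin{equation}\label{prodB}
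|f(\ba)|\ll X^{s-2t}\prod_{j=1}^t|B(M_j\ba)|.
\end{equation}

\subsection{The mean value}
We use the finiteness criterion of Bennett, Carbery, Christ and Tao \cite{BCCT} for the Brascamp--Lieb inequality. Let $p\ge1$, and let $M_j:\RR^n\to\RR^{n_j}$ be finitely many surjective linear maps. Suppose that $\sum_jn_j=pn$, and that $\sum_j\dim M_jU\ge p\dim U$ for every subspace $U$. Then, for all measurable $h_j\ge0$,
\[
\int_{\RR^n}\prod_jh_j(M_j\ba)\dd\ba\ll\prod_j\|h_j\|_{L^p(\RR^{n_j})},
\]
with an implied constant depending only on the $M_j$.

Take $p=k(k+1)$ and a set $J$ of $kn$ indices. Condition (G3) with $U=\RR^n$ forces each $M_j$ to be surjective, and $\sum_{j\in J}(k+1)=pn$. So the criterion applies. Let $h_j$ be $|B|$ restricted to the bounded set $M_j([0,1]^n)$. By periodicity and Lemma \ref{cone},
\begin{equation}\label{meanB}
\int_{\TT^n}\prod_{j\in J}|B(M_j\ba)|\dd\ba\ll\|B\|_{L^p(\TT^{k+1})}^{kn}\ll X^{kn+\ep}.
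\end{equation}

\subsection{The minor arcs}
Put $\delta=\tau/(2t(k+1)A)$, and let $X$ be large. Suppose that $|B(M_j\ba)|\ge X^{2-\delta}$ for every $j\le t$. Fix $j$ and $h\in\{0,\dots,k\}$, and substitute $x=z+hy$ in \eqref{B}. For one of the $O(X)$ values of $z$, the sum over $y$ has modulus $\gg X^{1-\delta}$. This sum runs over a subinterval of $[-X,X]$, and the coefficient of $y^k$ in its phase is
\[
\ell_{jh}(\ba)=\sum_{i=1}^n\alpha_i\Phi_{ij}(h,1).
\]
Applying Lemma \ref{weyl} for all $j$ and $h$ and multiplying the denominators, we find a positive integer $q\ll X^{\tau/2}$ with $\|q\ell_{jh}(\ba)\|\ll X^{\tau/2-k}$.

A binary form of degree $k$ is determined by its values at the $k+1$ points $(h,1)$. So a common zero of all the forms $\ell_{jh}$ lies in the kernel of every $M_j$, and is trivial by (G3). Each $\alpha_i$ is therefore a rational combination of the $\ell_{jh}$. As in Section 8, it follows that $\ba\in\mathfrak M(X^\tau)$.

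Thus at every point of $\mathfrak m$, one of the factors $|B(M_j\ba)|$ in \eqref{prodB} is less than $X^{2-\delta}$. Applying \eqref{meanB} to the other $t-1=kn$ factors, we obtain
\[
\int_{\mathfrak m}|f(\ba)|\dd\ba\ll X^{s-2t}\,X^{2-\delta}\,X^{kn+\ep}=X^{s-kn-\delta+\ep}.
\]
Theorem \ref{T2} now follows from Proposition \ref{major}. \qed

\end{document}
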